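\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathscr C}
\newcommand{\e}{\mathbf e}
\newcommand{\1}{\mathbf 1}
\newcommand{\dH}{\mathrm{d_{Haus}}}
\newcommand{\Lam}{\mathrm{Lam}}
\title{Random non-crossing configurations and the Brownian triangulation:\\ The optimal rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Curien and Kortchemski proved that uniform dissections and uniform non-crossing trees of the $n$-gon converge to the Brownian triangulation. We determine the rate. Both models can be coupled with their limit so that the Hausdorff distance exceeds $\delta$ with probability $O(1/(\delta\sqrt n))$, and no coupling does better, up to constants, for any small $\delta$. For Boltzmann dissections of finite variance, the rate $n^{-1/2}$ is attained if and only if the weights have a finite third moment. Uniform triangulations are exceptional: their rate is $1/n$, up to a logarithmic factor.
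\end{abstract}

\noindent{\footnotesize\emph{AMS subject classifications.} Primary 60J80, 60F17; secondary 60D05, 05C10.}

\section*{Introduction}

Let $P_n$ be the polygon whose vertices are the $n$-th roots of unity. A \emph{dissection} of $P_n$ consists of its sides and some non-crossing diagonals. It is a \emph{triangulation} if all its faces are triangles. A \emph{non-crossing tree} is a spanning tree of the vertices of $P_n$ drawn with non-crossing segments. We regard these objects as compact subsets of the closed unit disk, and compare them with the Hausdorff distance $\dH$.

Aldous \cite{A1,A2} showed that large uniform triangulations converge in distribution to the \emph{Brownian triangulation}
\[
\B=\bigcup_{[s,t]\in\I}[e^{-2i\pi s},e^{-2i\pi t}],\qquad
\I=\Big\{[s,t]\subset[0,1]:\ \e(s)=\e(t)=\min_{[s,t]}\e\Big\},
\]
where $\e$ is the normalized Brownian excursion. The main theorem of Curien \& Kortchemski \cite{CK} states that a uniform dissection $\D_n$ of $P_{n+1}$ and a uniform non-crossing tree $\C_n$ of $P_n$ have the same limit. Such convergences are now known for Boltzmann dissections \cite{K}, simply generated non-crossing trees and partitions \cite{KM1,KM2} and minimal factorizations \cite{FK}; see also \cite{BHT} for trees with prescribed degrees. For uniform non-crossing partitions, Bettinelli \cite{Be} gave a coupling in which the convergence is almost sure. The conjecture of \cite{CK} on vertex degrees was settled in \cite{RR}. To our knowledge, however, no rate of convergence towards $\B$ has been established for any of these models.

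\medskip
We find this rate for both models of \cite{CK}. If $X_n$ is $\D_n$ or $\C_n$, Theorem \ref{main} gives
\[
\inf_{\text{couplings}}\P\big(\dH(X_n,\B)>\delta\big)\ \asymp\ \min\Big(1,\frac1{\delta\sqrt n}\Big)
\]
uniformly in small $\delta>0$, and a single coupling achieves this order for all $\delta$ at once. The distance between the two laws is therefore of order $n^{-1/4}$ in the Prokhorov metric and $n^{-1/2}\log n$ in the Wasserstein metric. The same holds for dissections with face degrees in any set other than $\{3\}$. More generally, Theorem \ref{boltz} is a Berry--Esseen theorem for Boltzmann dissections, under a third moment condition which we show to be necessary.

The obstruction to a faster rate is a long face of width $\delta$ with four essential sides, which no triangulation can imitate. Uniform triangulations have no such face, and Theorem \ref{tri} shows that their Wasserstein distance to $\B$ lies between $c/n$ and $C(\log n)^4/n$. We do not know whether a logarithmic factor is needed there.

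\medskip
As in \cite{CK}, the dual Galton--Watson tree is the starting point, but we do not use its contour function. We couple the spine leading to a random leaf with Bismut's decomposition of $\e$, and recurse in the subtrees, in the spirit of the contraction method \cite{Ro} and of the self-similarity of $\B$ \cite{A2}. The recursion contracts because of the curvature of the circle: an error made inside an arc of length $x$ is damped by a factor $x^2$. For triangulations we also adapt the dyadic scheme of Koml\'os, Major \& Tusn\'ady \cite{KMT} to subordinators.

The first section sets up the spinal decompositions. The second contains the matching upper and lower bounds, and the third deals with triangulations. The letters $c,C$ denote positive constants that may depend on the model and change from line to line.

\section{Dissections, Galton--Watson trees and their spines}

\subsection{Boltzmann dissections}

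Let $\mu$ be a probability measure on $\{0,2,3,\dots\}$ with mean $1$ and finite variance $\sigma^2$. Let $p_k$ be the probability that a $\mu$-Galton--Watson tree has $k$ leaves, and set $d=\gcd\{k-1:k\ge2,\ \mu_k>0\}$. We only consider integers $n$ with $p_n>0$.

The \emph{Boltzmann dissection} $\D^\mu_n$ of $P_{n+1}$ is chosen with probability proportional to $\prod_{f}\mu_{\deg(f)-1}$, the product being over faces. Its dual tree $\T_n$ is a $\mu$-Galton--Watson tree conditioned on having $n$ leaves \cite{K}. Uniform dissections correspond to $\mu_k=(1-2^{-1/2})^{k-1}$ for $k\ge2$. Uniform dissections with face degrees in a given set also correspond to a law $\mu$ with exponential tails \cite{CK}.

\begin{lem}\label{leaves}
We have $p_k=0$ unless $k\equiv1\pmod d$. Along this progression, $p_k\sim adk^{-3/2}$ for some $a>0$. If $\sum k^3\mu_k<\infty$, then along the same progression $r_k=p_k-adk^{-3/2}$ satisfies $r_k=O(k^{-2})$ and $\sum k|r_k|<\infty$.
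\end{lem}

\begin{proof}
We use the reduction of \cite{Mi,Ri}. The left-most path of the tree ends at a leaf and carries a number $\xi$ of independent copies of the tree. Thus the number of leaves is the total progeny of a Galton--Watson tree with offspring $\xi$. The variable $\xi$ is a geometric sum of variables with law $\mu_{j+1}/(1-\mu_0)$, $j\ge1$. It has mean $1$, span $d$, a finite variance $v$, and a third moment if $\mu$ has one. With $\phi(t)=\E e^{it(\xi-1)}$, the Otter--Dwass formula gives, for $k\equiv1$,
\[
kp_k=\P(\xi_1+\dots+\xi_k=k-1)=\frac d{2\pi}\int_{-\pi/d}^{\pi/d}\mathrm{Re}\big(e^{it}\phi(t)^k\big)\,dt .
\]
The local limit theorem yields the equivalent, with $a=(2\pi v)^{-1/2}$.

Assume the third moment is finite. Only a small neighborhood of $0$ matters in the integral, up to exponentially small terms. There $\arg\phi(t)=O(|t|^3)$ and $|\phi(t)|=e^{-vt^2/2+R(t)}$, with
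\[
|R(t)|\le C\,\E\min(t^2\bar\xi^2,t^4\bar\xi^4)+Ct^4,\qquad\bar\xi=\xi_1-\xi_2.
\]
In particular $R(t)=O(|t|^3)$ and $\int|R(t)|t^{-4}dt<\infty$. The integrand differs from $e^{-kvt^2/2}$ by at most $C(k|R(t)|+t^2+k^2t^6)e^{-ckt^2}$. The integral of this bound is $O(1/k)$. It is also summable in $k$, since $\sum_kke^{-ckt^2}\le Ct^{-4}$.
\end{proof}

\subsection{Families of intervals}

Identify the $j$-th leaf of $\T_n$ with $[(j-1)/n,j/n]$, and each vertex with the union of the leaves descending from it. Let $\I_n$ be the family of these intervals, together with all singletons. For a family $\mathcal J$ of intervals containing the singletons, let $\Lam(\mathcal J)$ be the union of the chords $[e^{-2i\pi s},e^{-2i\pi t}]$ for $[s,t]\in\mathcal J$. This set contains the unit circle. We have
\begin{equation}\label{lam}
\B=\Lam(\I),\qquad \dH(\D^\mu_n,\Lam(\I_n))\le C/n .
\end{equation}

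For intervals $I,J\subset[0,1]$, let $\rho(I,J)$ be the area of $(I\times I)\triangle(J\times J)$. This pseudo-metric is bounded by $1$, and it is multiplied by $x^2$ under a dilation of ratio $x$. From $\rho(I,J)=|I|^2+|J|^2-2|I\cap J|^2$ one gets
\begin{equation}\label{rho}
\tfrac12|I\triangle J|\,|I\cup J|\le\rho(I,J)\le2|I\triangle J| .
\end{equation}
We also write $\rho$ for the induced Hausdorff distance between families of intervals.

We shall use an elementary formula. For points $M,X,Y$ of the unit circle,
\begin{equation}\label{line}
\mathrm{dist}(M,\text{line }XY)=\tfrac12|MX|\,|MY|,
\end{equation}
where the line is the tangent if $X=Y$. Note also that a point of the disk within $\varepsilon$ of the line $XY$ is within $\varepsilon$ of the chord $[X,Y]$ or of the circle.

\begin{lem}\label{haus}
For two families containing the singletons, $\dH(\Lam(\mathcal J),\Lam(\mathcal J'))\le4\pi^2\rho(\mathcal J,\mathcal J')$.
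\end{lem}

\begin{proof}
If $I$ and $J$ are disjoint, the chord of $I$ is within $\pi^2|I|^2/2\le\pi^2\rho(I,J)/2$ of the circle. Otherwise, by \eqref{line} and \eqref{rho}, both its endpoints are within $2\pi^2|I\triangle J||I\cup J|\le4\pi^2\rho(I,J)$ of the line carrying the chord of $J$. By convexity, so is the whole chord.
\end{proof}

\subsection{Spinal decompositions}\label{spines}

\paragraph{The discrete spine.} Mark a uniform leaf of $\T_n$ and set $m=n-1$. The strict ancestors of this leaf form the \emph{spine}, and the subtrees branching off it are the \emph{side trees}. The intervals of the spine vertices and of the marked leaf are called \emph{spine intervals}, and those of the side trees are called \emph{teeth}. Together they form the \emph{skeleton} of $\T_n$. Given the skeleton, the side trees are independent copies of $\T_{x_1},\dots,\T_{x_K}$, where $x_1,\dots,x_K$ are their numbers of leaves.

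A \emph{segment} is a possibly empty piece of spine together with its side trees. Its \emph{size} is the number of leaves in these trees, a multiple of $d$. Its \emph{weight} is the product of $\mu_{\text{number of children}}$ over its spine vertices and the vertices of its side trees. Segments of size $j$ have total weight $Z_j=(j+1)p_{j+1}/\mu_0$, and the marked tree is a segment of size $m$ chosen proportionally to its weight. By Lemma \ref{leaves}, $Z_j\asymp(j+1)^{-1/2}$ whenever $Z_j>0$, which holds for all large multiples of $d$. Hence
\begin{equation}\label{conv}
(Z*Z)_j\le C,\qquad (Z*Z*Z)_j\le C\sqrt{j+1}.
\end{equation}

The side trees attached to one spine vertex form a \emph{block}. We list the side trees block by block from the root, in uniform random order within each block. Let $k_1,\dots,k_H$ be the numbers of children of the spine vertices. The joint law of $(k_j)$ and $(x_i)$ is
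\begin{equation}\label{law}
\frac1{Z_m}\prod_{j=1}^Hk_j\mu_{k_j}\prod_{i=1}^Kp_{x_i},\qquad\text{where }K=\sum_j(k_j-1),\quad\sum_ix_i=m.
\end{equation}
Given these variables, the planar orders of the children of the spine vertices are independent and uniform. In particular, given $K$, the sequence $(x_i)$ is exchangeable.

\paragraph{The Brownian spine.} Consider masses $y_i\ge0$ with $\sum y_i\le1$, distinct times $U_i\in(0,1)$, and a side (left or right) for each $i$. Let $L(u)$ and $R(u)$ be the total left and right masses with time at most $u$. The associated \emph{comb} is the skeleton with spine intervals $[L(u),1-R(u)]$ and $[L(u-),1-R(u-)]$ for $0\le u\le1$. Its teeth are the intervals jumped over by $L$ and by $1-R$.

Let $\nu(dx)=ax^{-3/2}dx$, and let $\Pi_t$ be a Poisson process on $(0,\infty)$ with intensity $t\nu$. Bismut's decomposition \cite[Chapter XII]{RY} describes an excursion with a marked time under It\^o's measure. The height of the marked time is distributed according to Lebesgue measure. Given this height, the two halves of the path, read from the marked time, are independent Brownian motions stopped at $0$. Decomposing them above their infima gives the following classical description of $\I$.

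Let $\Theta=(\Theta_1\ge\Theta_2\ge\cdots)$ be the atoms of $\Pi_t$ under $dt\otimes\P$, conditioned on having sum $1$. The conditioning is defined by scaling, and the law of $\Theta$ does not depend on $a$. The \emph{Brownian comb} has masses $\Theta$, independent uniform times and independent fair sides. Then $\I$ is distributed as the family made of the spine intervals of this comb, the singletons, and an independent rescaled copy of $\I$ in each tooth.

\subsection{Comparing skeletons}

Say that two intervals are \emph{within $\eta$} if their left endpoints differ by at most $\eta$, and so do their right endpoints. Two skeletons are \emph{$\eta$-close} if:
\begin{itemize}
\item each spine interval of either one is within $\eta$ of a spine interval of the other;
\item there is a partial matching of their teeth such that matched teeth are within $\eta$ and unmatched teeth have length at most $\eta$.
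\end{itemize}
An $\eta$-closeness followed by an $\eta'$-closeness gives a $2(\eta+\eta')$-closeness.

\begin{lem}\label{glue}
Suppose that the skeleton of $\T_n$ and the Brownian comb are coupled so as to be $\eta$-close, for a random $\eta$. Suppose also that for each $k<n$ we have a coupling of $\I_k$ and $\I$, and put $\rho_k=\rho(\I_k,\I)$. Then $\I_n$ and $\I$ can be coupled so that
\[
\rho_n:=\rho(\I_n,\I)\le4\eta+\max_{i\le K}\,(x_i/n)^2\rho^{(i)},
\]
where, given the skeletons, $\rho^{(i)}$ has the law of $\rho_{x_i}$.
\end{lem}

\begin{proof}
Given the skeletons, fill each matched pair of teeth using the coupling of size $x_i$, independently for different pairs. Fill the unmatched teeth independently. Both marginals are correct. The affine maps from $[0,1]$ onto two matched teeth differ by at most $\eta$, which costs at most $4\eta$ by \eqref{rho}. The same bound holds for spine intervals. An interval inside an unmatched tooth is at $\rho$-distance at most $\eta$ from any singleton.
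\end{proof}

\begin{lem}\label{layers}
Let $I_0\supset\dots\supset I_H$ and $I'_0\supset\dots\supset I'_H$ be spine intervals of two skeletons, going from $[0,1]$ to the smallest spine interval. Assume that $I_j$ and $I'_j$ are within $\eta$ for all $j$. Assume also that each layer $I_{j-1}\setminus I_j$ or $I'_{j-1}\setminus I'_j$ has measure at most $\eta$ outside its longest tooth. Then the skeletons are $3\eta$-close.
\end{lem}

\begin{proof}
A spine interval between $I_{j-1}$ and $I_j$ is within $\eta$ of one of them, according to whether or not it contains the longest tooth of the layer. Match the longest teeth of the two $j$-th layers if they lie on the same side. Each is within $\eta$ of the component of its layer on that side, so they are within $3\eta$ of each other. If a longest tooth is not matched, the component of the other layer on its side has length at most $\eta$. The tooth then has length at most $3\eta$.
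\end{proof}

\section{The optimal rate of convergence towards the Brownian triangulation}

Our main result is the following.

\begin{thm}\label{main}
Let $X_n$ be the uniform dissection $\D_n$ or the uniform non-crossing tree $\C_n$. There exist $c,C>0$ such that for all large $n$:
\begin{enumerate}[(i)]
\item there is a coupling of $X_n$ and $\B$ such that
\[\P(\dH(X_n,\B)>\delta)\le\frac C{\delta\sqrt n}\qquad\text{for all }\delta>0;\]
\item every coupling of $X_n$ and $\B$ satisfies
\[\P(\dH(X_n,\B)>\delta)\ge c\min\Big(1,\frac1{\delta\sqrt n}\Big)\qquad\text{for all }0<\delta\le c.\]
\end{enumerate}
\end{thm}

Let $W_q(X_n,\B)$ be the infimum of $\E[\dH(X_n,\B)^q]^{1/q}$ over all couplings. Strassen's theorem and integration of the tails give:

\begin{cor}
The Prokhorov distance between the laws of $X_n$ and $\B$ is of order $n^{-1/4}$. Moreover $W_1(X_n,\B)\asymp n^{-1/2}\log n$, and $W_q(X_n,\B)\asymp n^{-1/(2q)}$ for each $q>1$.
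\end{cor}

For dissections, Theorem \ref{main} is a special case of the next statement. Recall that $\mu$ is critical with finite variance.

\begin{thm}\label{boltz}
Let $X_n=\D_n^\mu$.
\begin{enumerate}[(a)]
\item If $\sum k^3\mu_k<\infty$, then assertion (i) of Theorem \ref{main} holds.
\item If $\mu_k>0$ for some $k\ge3$, then assertion (ii) of Theorem \ref{main} holds.
\item If $\sum k^3\mu_k=\infty$, then $\sqrt n\,\dH(X_n,\B)$ is not tight, whatever the couplings.
\end{enumerate}
\end{thm}

Thus (i) and (ii) hold for uniform dissections with face degrees in any non-empty subset of $\{3,4,\dots\}$ other than $\{3\}$. They also hold for uniform non-crossing graphs, which become uniform dissections once the sides of the polygon are added \cite{CK}.

\subsection{Coupling large dissections}

In this subsection we assume that $\sum k^3\mu_k<\infty$. We first couple the masses of the teeth. Convergence to $\Theta$ in such a setting belongs to the theory of Gibbs partitions \cite{Pi}; what we need is its rate. Write $\|\cdot\|$ for the $\ell^1$ norm, and $x^\downarrow$ for the sequence $(x_i)$ ranked in decreasing order and padded with zeros.

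\begin{lem}\label{masses}
There is a coupling such that $\E\|x^\downarrow/m-\Theta\|\le C/\sqrt m$.
\end{lem}

\begin{proof}
By Kantorovich duality, it suffices to prove that $|\E F(x/m)-\E F(\Theta)|\le C/\sqrt m$, uniformly over $1$-Lipschitz functions $F$ of ranked sequences of sum $1$ with $|F|\le2$. We extend $F$ to unranked sequences by ranking, which is a contraction.

For a nonnegative sequence $y=(y_i)_{i\ge1}$ with $\|y\|<1$, set
\[
y_0=1-\|y\|,\quad Q(y)=\sum_{i\ge0}y_i^3,\quad G(y)=F(y_0,y_1,\dots)\frac{y_0^{3/2}}{Q(y)},\quad\Psi(y)=Q(y)^{-2}.
\]
Set $G=\Psi=0$ if $\|y\|\ge1$. Since $Q\le1$, and $Q$ and $Fy_0^{3/2}$ are Lipschitz, we have
\begin{equation}\label{lip}
|G|\le2\Psi,\qquad|G(y)-G(y')|\le C\|y-y'\|(\Psi(y)+\Psi(y')).
\end{equation}
(If $\|y\|<1\le\|y'\|$, use $y_0\le\|y-y'\|$.) Adding one term to $y$ multiplies $\Psi$ by at most $16$, because $s^3+t^3\ge(s+t)^3/4$.

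Distinguish an atom of $\Pi_t$ with probability proportional to its cube. The Mecke formula then gives
\begin{equation}\label{J}
\E F(\Theta)=\frac{J(F)}{J(1)},\qquad J(F)=\int_0^\infty t\,\E G(\Pi_t)\,dt .
\end{equation}

\emph{Step 1: Poisson approximation.} Let $\psi:(0,\infty)\to\{0,1,\dots\}$ be the nondecreasing function such that $\nu(\psi=k)=p_k$ for all $k\ge1$. By Lemma \ref{leaves},
\[
\int|\psi(x)-x|\,\nu(dx)=\int_0^\infty\big|p((y,\infty))-\nu((y,\infty))\big|\,dy<\infty .
\]
The same integral is finite for $\tilde\psi=\psi\1_{\psi\ge2}$. Put $h=t\sqrt m$ and
\[
Y^0=\Pi_h/m,\qquad Y^1=\psi(\Pi_h)/m,\qquad Y^2=\tilde\psi(\Pi_h)/m .
\]
Note that $Y^0$ has the law of $\Pi_t$. We claim that
\begin{equation}\label{Psi}
\E\Psi(Y^j)\le Ce^{-ct}\qquad(j=0,1,2).
\end{equation}

Indeed, $mY^j$ is a Poisson process with intensity $h\varpi$, where $\varpi((r,\infty))\ge cr^{-1/2}$ and $\int_{(0,r]}x\,\varpi(dx)\le Cr^{1/2}$. This holds for all $r>0$ if $j=0$, and for $r\ge1$ otherwise. Taking $r=m$ gives $\P(\|Y^j\|<1)\le e^{-ct}$.

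Next let $\varepsilon\le1/2$ and $r=\varepsilon m$. On the event $\{\|Y^j\|<1,\ Q(Y^j)\le\varepsilon^3\}$, the atoms of $mY^j$ are at most $r$ and their sum $S$ is at least $m/2$. This is impossible if $j\ne0$ and $r<1$. In the other cases, for a small constant $\theta>0$,
\[
\E\big[e^{\theta S/r}\1_{\text{no atom}>r}\big]\le\exp\big(hr^{-1/2}(-c+2C\theta)\big)\le1 .
\]
So the event has probability at most $e^{-\theta/(2\varepsilon)}$, and $\E\Psi(Y^j)^2\le C$ uniformly in $t$ and $m$. The Cauchy--Schwarz inequality gives \eqref{Psi}.

We now apply \eqref{lip} and the Mecke formula, using the bound on $\Psi$ when a term is added. This gives, for $j=1,2$,
\begin{equation}\label{swap}
\E|G(Y^j)-G(Y^0)|\le C\frac hm\,\E[\Psi(Y^j)+\Psi(Y^0)]\le\frac{Cte^{-ct}}{\sqrt m}.
\end{equation}

\emph{Step 2: the discrete masses.} Let $u_k$ be the probability that the renewal process with steps $j-1$, taken with probability $j\mu_j$, visits $k$. These steps have mean $\sigma^2$, span $d$ and a finite second moment. The renewal theorem with remainder \cite[Chapter II]{Li} gives
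\[u_k=d\sigma^{-2}\1_{d|k}+O(1/k).\]
By \eqref{law}, the law of $(x_1,\dots,x_K)$ is $Z_m^{-1}u_K\prod p_{x_i}$. Let $N$ be the number of nonzero terms of $Y^1$, and $S$ the sum of the terms of $mY^1$. The variable $N$ is Poisson with mean $h$, and $\int e^{-h}h^k/k!\,dh=1$. Hence, distinguishing an atom as before,
\[
Z_m\E F(x/m)=\int_0^\infty\E[u_NF(Y^1)\1_{S=m}]\,dh=\int_0^\infty h\,\E\big[u_{N+1}\,p_{m-S}\,y_0^{3/2}G(Y^1)\big]\,dh,
\]
where $y_0=1-S/m$ and the last integrand is $0$ if $S\ge m$. If $u_{N+1}\neq0$, then $m-S\equiv1\pmod d$. In that case $p_{m-S}=adm^{-3/2}(y_0^{-3/2}+O(m^{-1/2}y_0^{-2}))$. By \eqref{Psi} and \eqref{swap},
\[
\frac{\sqrt m\,Z_m}{ad}\,\E F(x/m)=\int_0^\infty t\,\E[u_{N+1}G(Y^2)]\,dt+O(m^{-1/2}).
\]

The number of terms of $mY^1$ equal to $1$ is Poisson with mean $hp_1$, and is independent of $Y^2$. It is uniform modulo $d$ up to an error $O(e^{-ch})$. Therefore $\E[u_{N+1}\mid Y^2]=\sigma^{-2}+O(1/h)$, with a deterministic constant. As $1/h=1/(t\sqrt m)$, one more use of \eqref{Psi} and \eqref{swap} shows that the right-hand side above is $\sigma^{-2}J(F)+O(m^{-1/2})$. We conclude by dividing by the same identity for $F=1$ and using \eqref{J}.
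\end{proof}

By Lemma \ref{masses}, $\E\sum(x_i/n)^{3/2}$ tends to $\E\sum\Theta_i^{3/2}<1$. It is also less than $1$ for each $n$, so that
\begin{equation}\label{kappa}
\kappa:=\sup_{n\ge2}\E\sum_{i\le K}(x_i/n)^{3/2}<1 .
\end{equation}

\begin{prop}\label{spine}
The skeleton of $\T_n$ and the Brownian comb can be coupled so as to be $\eta$-close, with $\P(\eta>\delta)\le C/(\delta\sqrt n)$ for all $\delta>0$.
\end{prop}

\begin{proof}
In each block, call \emph{leader} the first side tree of maximal size. Form a comb with masses $x_i/n$, whose times are the order statistics of $K$ independent uniform variables. Each leader keeps its true side, and every other tree receives a side by a new fair coin toss. Given $(k_j)$ and $(x_i)$, all these sides are independent and fair.

Rank the masses, breaking ties at random. By exchangeability, the times and sides in this new order are i.i.d.\ and independent of $x^\downarrow$; we complete them to an infinite i.i.d.\ sequence. Now replace $x^\downarrow/n$ by $\Theta$, sampled given $x^\downarrow$ as in Lemma \ref{masses} and independently of the rest. We obtain a Brownian comb, and the two combs are $\|x^\downarrow/n-\Theta\|$-close. This quantity has expectation $O(n^{-1/2})$.

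It remains to compare the true skeleton with the first comb. Let $z_j$ be the total mass of the non-leaders of block $j$. Let $M_j$ be the difference between the left masses of the first $j$ blocks in the two skeletons. The difference between the right masses is $-M_j$. By Lemma \ref{layers}, the skeletons are $3\eta'$-close, where $\eta'=\max_j\max(z_j,|M_j|)$.

Given $(k_j)$ and $(x_i)$, the increments of $M$ are independent and centered, and the $j$-th one is bounded by $z_j$. Kolmogorov's inequality gives
\begin{equation}\label{kolm}
\P(\eta'>\delta)\le\E\sum_j\min(1,z_j^2/\delta^2)=\frac2{\delta^2}\int_0^\delta s\,\E\#\{j:z_j>s\}\,ds .
\end{equation}

Let $V_1,V_2,\dots$ be i.i.d.\ with law $p$, so that $\E[V_1\wedge r]\le C\sqrt r$. Any nonnegative numbers $v_i$ satisfy
\begin{equation}\label{pairs}
\Big(\sum_iv_i-\max_iv_i\Big)^2\le\sum_{i\ne j}v_iv_j .
\end{equation}
Applying this to $v_i=V_i\wedge r$, we get $\P(\sum_{i<k}V_i-\max_{i<k}V_i>r)\le Ck^2/r$. Now cut the spine just above and just below a vertex, and use \eqref{conv}:
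\[
\E\#\{j:z_j>s\}\le\frac{\sup(Z*Z)}{Z_m}\sum_kk\mu_k\frac{Ck^2}{sn}\le\frac C{s\sqrt n}.
\]
Inserting this in \eqref{kolm} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boltz} (a)]
Fix $\theta\in(\kappa,1)$ and a large constant $M$. We construct by induction couplings such that $\P(\rho_n>\delta)\le M/(\delta\sqrt n)$ for all $\delta>0$. The case $n=1$ is trivial. By Lemma \ref{glue}, Proposition \ref{spine} and \eqref{kappa},
\[
\P(\rho_n>\delta)\le\P(4\eta>(1-\theta)\delta)+\E\sum_{i\le K}\frac{M(x_i/n)^2}{\theta\delta\sqrt{x_i}}\le\Big(\frac{4C}{1-\theta}+\frac{\kappa M}\theta\Big)\frac1{\delta\sqrt n}.
\]
The induction closes if $M$ is large enough. We conclude with Lemma \ref{haus} and \eqref{lam}. The error $C/n$ is harmless, since the claim is trivial for $\delta\le n^{-1/2}$.
\end{proof}

\subsection{Coupling large non-crossing trees}

We use the classical bijection between non-crossing trees and quadrangulations (see \cite{DP}). Color the vertices of $P_n$ black, and add a white vertex in the middle of each of the $n$ arcs between them. A non-crossing tree cuts the disk into $n$ regions, each containing one white vertex. Join that vertex to all black vertices of its region, and erase the tree. The result is a quadrangulation of $P_{2n}$, from which the tree is recovered by drawing the black diagonal of each face.

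Thus $\C_n$ corresponds to a uniform quadrangulation $\mathcal Q_n$. This is $\D^\mu_{2n-1}$ for $\mu_0=2/3$ and $\mu_3=1/3$.

\begin{proof}[Proof of Theorem \ref{main} (i) for non-crossing trees]
By Theorem \ref{boltz} (a), it suffices to show that $\P(\dH(\C_n,\mathcal Q_n)>C\delta)\le C/(\delta\sqrt n)$ for $\delta\ge n^{-1/2}$.

Consider a convex polygon inscribed in the circle, and measure its arcs as fractions of the circle. Let $s$ be the total length of all arcs but the longest, and $z$ that of all arcs but the three longest. We claim that every diagonal is within $2\pi^2sz$ of the union of the sides and the circle. Indeed, on one side of the diagonal there is at most one of the three longest arcs. If there is none, the diagonal is within $\pi^2z^2/2$ of the circle. If there is one, with endpoints $X,Y$, then each end of the diagonal is within $2\pi z$ of one of $X,Y$ and within $2\pi s$ of the other. The claim follows from \eqref{line}.

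Each edge of $\C_n$ is a diagonal of a face of $\mathcal Q_n$. Each edge of $\mathcal Q_n$ is a side or a diagonal of the polygon spanned by the vertices of a region of $\C_n$, including the white one. The circle is within $C/n$ of both $\C_n$ and $\mathcal Q_n$. It is therefore enough to bound the expected number of these polygons for which $sz>\delta$.

Let $T_j=\frac1{2j+1}\binom{3j}j$ be the number of non-crossing trees with $j$ edges. Let $T'_j\le T_j$ count those in which the first and last vertices are adjacent. Decomposing along the path between these two vertices shows that the generating functions satisfy $T=1/(1-T')$. Since $T(4/27)=3/2$, the numbers $b_j=T'_j(4/27)^j$ satisfy
\[\sum_j b_j=1/3,\qquad b_j\le Cj^{-3/2}.\]
The expected number of regions bounded by $k$ tree edges, spanning successively $a_1,\dots,a_k$ sides of $P_n$, is
\[
\frac n{T_{n-1}}\prod_iT'_{a_i}\le Cn^{5/2}\prod_ib_{a_i},\qquad\text{where }\sum a_i=n-1.
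\]
The same bound holds for the faces of $\mathcal Q_n$, with $k=4$, $\sum a_i=2n$ and $b$ replaced by $p$.

If $k\le3$, then $z\le1/n$. Otherwise $sz\le k^2a_{(2)}a_{(4)}/n^2$, where $a_{(1)}\ge a_{(2)}\ge\cdots$ are the ranked values. There are at most $k^4$ choices for the positions of the four largest values. The value $a_{(1)}\ge(n-1)/k$ is determined by the others. The values $a_{(3)}$ and $a_{(4)}$ both exceed $\delta n^2/(k^2a_{(2)})$. Hence the expected number of polygons with $sz>\delta$ is at most
\[
Cn^{5/2}\sum_{k\ge4}k^4\,3^{-k}\Big(\frac kn\Big)^{3/2}\sum_{j\le2n}j^{-3/2}\frac{k^2j}{\delta n^2}\le\frac C{\delta\sqrt n}.\qedhere
\]
\end{proof}

\subsection{Lower bounds}

Call \emph{$\delta$-gap} of a set $X$ an inscribed quadrilateral $A_1A_2A_3A_4$ whose interior avoids $X$, such that the arcs $A_1A_2$ and $A_3A_4$ have length at least $\delta$, and the other two have length at least $1/4$.

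\begin{lem}\label{gap}
There is $c>0$ such that, almost surely, $\dH(X,\B)>c\delta$ for every $\delta>0$ and every compact set $X$ with a $\delta$-gap.
\end{lem}

\begin{proof}
Almost surely, for all rational $0<t_1<t_2<t_3<t_4<1$, the minima of $\e$ over the three intervals $[t_i,t_{i+1}]$ are distinct. An excursion above a level slightly below the largest of them gives a chord of $\B$ that separates two of the four points from the other two.

Choose such points in the middle thirds of the four arcs of the gap. By symmetry, we may assume that the chord separates the points of $A_1A_2$ and $A_2A_3$ from the other two. It then separates $A_2$ from $A_4$. Each of $A_2,A_4$ is at distance at least $c\delta$ from one end of the chord, and at least $c$ from the other. By \eqref{line}, both are at distance at least $c\delta$ from its line. Likewise, each is at distance at least $c\delta$ from the lines of the two sides not containing it.

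The angles at $A_2$ and $A_4$ are at least $\pi/4$. Move these two points inwards along the bisectors by a small multiple of $\delta$. They remain on opposite sides of the chord, and are now at distance at least $c'\delta$ from the complement of the quadrilateral. The segment joining them meets $\B$, at a point which has the same property by convexity.
\end{proof}

\begin{lem}\label{second}
Let $\mathcal P$ be a set of segments of size at most $n/4$, all with the same number of spine vertices, and of total weight $w$. Assume that two occurrences of elements of $\mathcal P$ along a spine cannot overlap. For $n$ large, with probability at least $c\min(1,w\sqrt n)$, the spine of $\T_n$ contains an element of $\mathcal P$ which is preceded and followed by segments of size at least $n/4$. The constant $c$ depends only on $\mu$.
\end{lem}

\begin{proof}
Let $N$ be the number of such occurrences. An element of $\mathcal P$ of size $s$ contributes to $\E N$ its weight times $Z_m^{-1}\sum Z_iZ_j$, where the sum is over $i,j\ge n/4$ with $i+j=m-s$. Hence $\E N\asymp w\sqrt n$. Cutting the spine at two occurrences and using \eqref{conv} gives
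\[\E[N(N-1)]\le2w^2Z_m^{-1}\max_{j\le m}(Z*Z*Z)_j\le Cw^2n.\]
We conclude with $\P(N>0)\ge(\E N)^2/\E N^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boltz} (b) and (c)]
Let $n^{-1/2}\le\delta\le1/100$ and $r=\delta(n+1)$. Let $\mathcal P$ consist of the one-vertex segments of size at most $n/4$ having at least $r$ leaves on each side of the spine. An occurrence as in Lemma \ref{second} gives a $\delta$-gap, spanned by the two chords through which the spine enters and leaves the face.

To bound $w$ from below, choose three children of the vertex. Let the middle one continue the spine, let the other two have sizes in $[r,n/10]$, and let all remaining children have total size less than $\sqrt n$. Different choices give different segments, since $r>\sqrt n$. By Lemma \ref{leaves}, for $n$ large,
\[
w\ge\frac{c\gamma_n}r,\qquad\gamma_n=\sum_{k\ge3}\binom k3\mu_k\,\P(V_1+\dots+V_{k-3}<\sqrt n).
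\]
Lemmas \ref{gap} and \ref{second} show that every coupling satisfies
\[
\P(\dH(\D_n^\mu,\B)>c\delta)\ge c\min\Big(1,\frac{\gamma_n}{\delta\sqrt n}\Big).
\]
Now $\gamma_n$ increases to $\sum\binom k3\mu_k$. This proves (b), smaller values of $\delta$ following by monotonicity. For (c), take $\delta=n^{-1/2}\min(\gamma_n,n^{1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii) for non-crossing trees]
We apply Lemma \ref{second} to the dual tree of $\mathcal Q_n$, with $n^{-1/2}\le\delta\le1/100$ and $r=2n\delta$. Let $\mathcal P$ consist of the two-vertex segments in which the spine goes through the third child of the first vertex, and then through the first child of the second vertex. We require that the second child of the first vertex and the third child of the second vertex carry trees of size in $[r,n/10]$, and that the other two side trees be leaves. Occurrences cannot overlap, and $w\ge c/r$.

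An occurrence gives two adjacent faces $A_1A_2A_3A_6$ and $A_3A_4A_5A_6$, with $A_1,\dots,A_6$ in circular order. The arcs $A_2A_3$ and $A_5A_6$ have length at least $\delta$. The arcs $A_3A_4$ and $A_6A_1$ have length at least $1/4$. If $A_1$ is black, the edges of $\C_n$ in these faces are $A_1A_3$ and $A_3A_5$, so $A_1A_3A_5A_6$ is a $\delta$-gap of $\C_n$. If $A_1$ is white, they are $A_2A_6$ and $A_4A_6$, so $A_2A_3A_4A_6$ is a $\delta$-gap. We conclude as before.
\end{proof}

\section{Uniform triangulations converge faster}

The only law left out of Theorem \ref{boltz} (b) is $\mu_0=\mu_2=1/2$, which we now fix. Then $\D_n^\mu$ is a uniform triangulation, and $\sum p_kz^k=1-\sqrt{1-z}$.

\begin{thm}\label{tri}
For every $q\ge1$ there is $C_q$ such that, for large $n$,
\[
\frac cn\le W_q(\D^\mu_n,\B)\le C_q\frac{(\log n)^4}n .
\]
\end{thm}

\subsection{A quantile coupling of two subordinators}

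Let $S$ be the stable subordinator with Laplace exponent $\sqrt\theta$. The density of $S_t$ is
\[f_t(x)=\frac t{2\sqrt\pi}x^{-3/2}e^{-t^2/(4x)}.\]
Let $S'$ be the compound Poisson process with jump measure $p$. Its exponent is $\sqrt{1-e^{-\theta}}$, so it has the law of a Poisson process subordinated by $S$. Hence, if $\Gamma_s$ is a gamma variable of shape $s$, then for $j\ge1$
\begin{equation}\label{g}
g_t(j):=\P(S'_t=j)=\frac t{2\sqrt\pi}\frac{\Gamma(j-1/2)}{j!}\,\E\exp\Big(-\frac{t^2}{4\Gamma_{j-1/2}}\Big).
\end{equation}

For $j\ge10$ and $0\le s\le\sqrt j$, we have
\begin{equation}\label{gamma}
\E\exp(-sj/\Gamma_{j\pm1/2})=e^{-s}\big(1+O((s+s^2)/j)\big).
\end{equation}
To see this, set $V=j/\Gamma_{j\pm1/2}-1$. Then $\E V=O(1/j)$ and $\E V^4=O(j^{-2})$. Moreover $\E e^{2sV_-}\le C$, because $V_-\le(\Gamma_{j\pm1/2}/j-1)_+$. Now use $|e^{-sV}-1+sV|\le s^2V^2e^{sV_-}$ and the Cauchy--Schwarz inequality. Consequently,
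\begin{equation}\label{local}
g_t(j)=f_t(y)\Big(1+O\Big(\frac{(1+t^2/j)^2}j\Big)\Big)\qquad\text{if }j\ge10,\ t^2\le4j^{3/2},\ |y-j|\le1 .
\end{equation}
Chernoff's bound with parameter $ct^2/y^2$ also gives
\begin{equation}\label{chern}
\P(S_t\le y)+\P(S'_t\le y)\le2e^{-ct^2/y}\qquad(y\ge t).
\end{equation}

Let $\chi_t(x,\cdot)$ be the quantile function of $S_t$ given $S_{2t}=x$, with $\chi_t(0,\cdot)=0$. Define $\chi'_t(k,\cdot)$ in the same way for $S'$. A change of variables shows that, given $S_{2t}=x$, the two increments $\alpha=S_t$ and $\beta=x-S_t$ are such that $t(\alpha-\beta)/\sqrt{2\alpha\beta(\alpha+\beta)}$ is standard Gaussian. This expression is increasing in $\alpha$ and decreasing in $\beta$. Therefore
\begin{equation}\label{mono}
\chi_t(x,u)\text{ and }x-\chi_t(x,u)\text{ are both nondecreasing in }x.
\end{equation}

The next lemma plays the role of Tusn\'ady's inequality.

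\begin{lem}\label{tus}
There is an absolute constant $C$ such that, if $\lambda\ge C$, $k\ge1$ is an integer, $t^2\le\lambda k$ and $U$ is uniform on $[0,1]$, then
\[\P\big(|\chi'_t(k,U)-\chi_t(k,U)|>C\lambda^3\big)\le Cke^{-\lambda}.\]
\end{lem}

\begin{proof}
We choose a large constant $B$, and then a large constant $D\ge8B^3$. Below, $C_B$ depends on $B$ but not on $D$. We may assume that $k\ge4D\lambda^3$.

Let $\varphi(v)=f_t(v)f_t(k-v)/f_{2t}(k)$ be the continuous conditional density. Let $\tilde\varphi$ be the density of the discrete conditional variable plus an independent uniform variable on $[-\frac12,\frac12]$. Both are symmetric about $k/2$. Call $\Phi$ and $\tilde\Phi$ their distribution functions, and set $v_0=t^2/(B\lambda)$. By \eqref{local},
\begin{equation}\label{dens}
|\tilde\varphi(v)-\varphi(v)|\le C_B\lambda^2\varphi(v)/v\qquad\text{for }\max(v_0,D\lambda^2/B)\le v\le k/2 .
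\end{equation}

For $v\le k/2$ we have $f_t(k-v)/f_{2t}(k)\le Ce^\lambda$, and the same holds for $g$ by \eqref{local}. So, by \eqref{chern} and the choice of $B$,
\begin{equation}\label{tail}
\max(\Phi(v_0),\tilde\Phi(v_0))\le Ce^{\lambda-cB\lambda}\le e^{-\lambda}\qquad\text{if }t^2\ge D\lambda^3 .
\end{equation}

Let $y_0=\max(v_0,D\lambda^3)$ and $y\in[y_0,k/2]$. The function $\varphi(v)$ is proportional to $f_t(v(k-v)/k)$, and $v(k-v)/k$ is increasing and lies in $[v/2,v]$ for $v\le k/2$. We distinguish two cases.
\begin{itemize}
\item If $y\ge t^2$, then $\varphi(v)\le C\varphi(y)(y/v)^{3/2}$ on $[y,k/2]$. We integrate \eqref{dens} over this interval and use $\Phi(k/2)=\tilde\Phi(k/2)$.
\item If $y<t^2$, then $\varphi(v)/v\le C\varphi(y)/y$ on $(0,y]$. We integrate \eqref{dens} over $[v_0,y]$ and use \eqref{tail}.
\end{itemize}
In both cases,
\[
|\tilde\Phi(y)-\Phi(y)|\le C_B\lambda^2\varphi(y)+2e^{-\lambda}.
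\]
On $[y-y/\lambda,y+y/\lambda]$ we have $|(\log\varphi)'|\le C_B\lambda/y$, so $\varphi\ge\varphi(y)/C_B$ there. Since $D\lambda^2\le y/\lambda$, for $D$ large we obtain
\[
\Phi(y-\Delta)-2e^{-\lambda}\le\tilde\Phi(y)\le\Phi(y+\Delta)+2e^{-\lambda}
\]
with $\Delta=D\lambda^2$.

With $\Delta=3D\lambda^3$, these inequalities extend to $y<y_0$: use \eqref{tail} if $y_0=v_0$, and monotonicity otherwise. By symmetry they hold for all $y$. Thus the two quantiles differ by at most $\Delta+1$, unless $U$ is within $2e^{-\lambda}$ of one of the $k+2$ values $\tilde\Phi(j+1/2)$, $-1\le j\le k$.
\end{proof}

\subsection{Application to the spine}

\begin{prop}\label{kmt}
For every $q\ge1$, the skeleton of $\T_n$ and the Brownian comb can be coupled so as to be $\eta$-close, with $\E[\eta^q]^{1/q}\le C_q(\log n)^4/n$.
\end{prop}

\begin{proof}
Any two skeletons are $1$-close. We may therefore assume that $m$ is large, and discard events of probability $O(m^{-q})$. Set $\lambda=A\log m$, where $A=A(q)$ is large, and $\ell=\lceil(q+2)\log_2m\rceil$.

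Let $h$ have density $g_h(m)/Z_m$, and condition $S'$ on $S'_h=m$. Here blocks are singletons. So, by \eqref{law}, the skeleton of $\T_n$ is the comb with
\[L(u)=S'_{uh/2}/n,\qquad R(u)=(S'_{(1+u)h/2}-S'_{h/2})/n.\]

By \eqref{g}, the tail function of $h$ is $\bar F(u)=\E\exp(-u^2/(4\Gamma_{m+1/2}))$. Define $x$ by $e^{-h^2/(4x)}=\bar F(h)$. Then $h^2/(4x)$ is a standard exponential variable, that is, $h/\sqrt x$ has density proportional to $u\mapsto f_u(1)$. By scaling, if we condition $S$ on $S_h=x$ and divide by $x$, the formulas above give the Brownian comb. By \eqref{gamma}, outside an event of probability $2e^{-\lambda}$, we have $h^2\le4\lambda m$ and $|x-m|\le C\lambda$.

Given $h$, we construct both bridges by successive bisection of $[0,h]$. For each dyadic interval we use the same independent uniform variable in $\chi$ and in $\chi'$. Consider a dyadic interval of length $2t$ on which $S'$ increases by $k$, and compare $\chi'_t(k,\cdot)$ with $\chi_t(k,\cdot)$.
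\begin{itemize}
\item If $k\le\lambda^3$, they differ by at most $\lambda^3$.
\item If $t^2\le\lambda k$, Lemma \ref{tus} applies.
\item Otherwise $t\ge\lambda^2$ and $k<t^2/\lambda$. There are at most $h$ dyadic intervals this long. By \eqref{chern}, the probability that $h\le m$ and this case occurs for one of them is at most $Z_m^{-1}\int_0^m2he^{-c\lambda}dh$.
\end{itemize}
For $A$ large, with probability $1-O(m^{-q})$, the two quantiles thus differ by at most $C\lambda^3$ at every bisection of the first $\ell$ generations.

By \eqref{mono}, the value of $S'-S$ at the midpoint of an interval is a convex combination of its values at the endpoints, plus this difference of quantiles. Hence $|S'-S|\le C\ell\lambda^3$ at all multiples of $2^{-\ell}h$. The spine intervals of the two combs at the times $u\in2^{1-\ell}\mathbb Z$ are therefore within $C\ell\lambda^3/m$.

In either comb, two given teeth fall in the same layer with probability $2^{1-\ell}$. By \eqref{pairs} and Markov's inequality, the probability that some layer has mass more than $1/m$ outside its longest tooth is at most $m^22^{1-\ell}=O(m^{-q})$. Lemma \ref{layers} concludes the proof.
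\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
For the upper bound we may assume that $q\ge3/2$. Put $\Lambda_n=(1+\log n)^4$, and suppose that $\E[\rho_k^q]^{1/q}\le M\Lambda_k/k$ for all $k<n$. By Lemma \ref{glue}, Proposition \ref{kmt} and \eqref{kappa},
\[
\E[\rho_n^q]^{1/q}\le\frac{4C_q\Lambda_n}n+\Big(\E\sum_i\Big(\frac{x_i}n\Big)^{2q}\Big(\frac{M\Lambda_n}{x_i}\Big)^q\Big)^{1/q}\le(4C_q+\kappa^{1/q}M)\frac{\Lambda_n}n .
\]
The induction closes for $M$ large. Lemma \ref{haus} and \eqref{lam} then give the upper bound.

For the lower bound, note that the distance from the origin to a compact set is a $1$-Lipschitz function for $\dH$. For $\D^\mu_n$ it is of the form $\cos(\pi j/(n+1))$ with $j$ an integer. For $\B$ it equals $\cos(\pi\zeta)$, where $\zeta\in[1/3,1/2]$ is the arc length of the longest chord, and $\zeta$ has a density \cite{A2}. So, for $c$ small and $n$ large, $\zeta$ is at distance at least $c/n$ from $(n+1)^{-1}\mathbb Z$ with probability at least $1/2$. On this event $\dH(\D_n^\mu,\B)\ge c/n$, whatever the coupling.
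\end{proof}

\end{document}
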